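\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dn}{2^\omega}
\newcommand{\rL}{\mathbf L}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dP}{\mathbb P}
\newcommand{\ind}{\mathrel{\perp}}
\newcommand{\dmn}{\preccurlyeq}
\newcommand{\sq}{\subseteq}

\begin{document}

\title{The ordering principle and the perfect set property}
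\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $\sigma$-closed extension of the Solovay model, every set can be
linearly ordered, and even mapped injectively into $\dn\times\Ord$,
while every uncountable set of reals has a perfect subset. Without an
inaccessible cardinal, the same forcing gives a model of $\ZF+\DC$
with the ordering principle and no Bernstein set.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\PSP$, the \emph{perfect set property}, be the statement that
every uncountable set of reals has a perfect subset. It holds in
Solovay's model~\cite{sol} of $\ZF+\DC$, where all sets of reals are
also Lebesgue measurable and have the Baire property. Consider the
following classical consequences of the axiom of choice, each of which
implies the next one (see~\cite{jechAC}):
\begin{description}
\item[the Kinna--Wagner principle $\KW$,] in the form that every set
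admits an injection into the power set of an ordinal;
\item[the ordering principle $\OP$,] which says that every set can be
linearly ordered;
\item[choice for pairs,] which says that every family of two-element
sets has a choice function.
\end{description}
Already the weakest of them refutes two of Solovay's three regularity
statements, by an argument that goes back to Sierpi\'nski. Indeed,
choose one class from each pair of complementary classes in
$\mathcal P(\omega)/\mathrm{fin}$. By the zero-one laws, the union of
the chosen classes is non-measurable and lacks the Baire property.

The problem is whether any of these principles refutes the third
statement, $\PSP$. The two usual counterexamples to $\PSP$ rely on
choice of another kind. One of them selects a code for each countable
ordinal. The other uses a well-ordering of the reals to build a
\emph{Bernstein set}, that is, a set which neither contains nor is
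disjoint from any perfect set. We show that the answer is negative
for all three principles.

\begin{theorem}\label{mt}
Let $\kappa$ be either inaccessible in $\rL$ or equal to
$\omega_1^{\rL}$. Let $g$ be $\Col(\omega,{<}\kappa)$-generic over
$\rL$, and let $W$ be the $\rL(\mathbb R)$ of $\rL[g]$. There is a
$\sigma$-closed forcing in $W$ whose generic extensions $W[D]$ satisfy
$\ZF+\DC$ and the following:
\begin{enumerate}
\item[\rm(i)] there is an injection of the universe into
$\dn\times\Ord$, definable from $D$, so that $\KW$ and $\OP$ hold;
\item[\rm(ii)] every set of reals is well-orderable or has a perfect
subset, and $\dn$ is not well-orderable; if $\kappa$ is inaccessible
in $\rL$ then $\PSP$ holds;
\item[\rm(iii)] every family of non-empty well-orderable sets has a
choice function;
\item[\rm(iv)] every equivalence relation on a set of reals has either
a well-orderable quotient or a perfect set of pairwise inequivalent
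elements.
\end{enumerate}
\end{theorem}

By Specker~\cite{spe}, $\ZF+\DC+\PSP$ implies that $\omega_1$ is
inaccessible in $\rL$. Also, (ii) excludes Bernstein sets, since a set
of reals and its complement cannot both be well-orderable. Thus the
two cases of the theorem give exact consistency strengths.

\begin{corollary}
The theory $\ZF+\DC+\KW+\PSP$ is equiconsistent with $\ZFC$ plus an
inaccessible cardinal. The theory $\ZF+\DC+\KW+{}$``there is no
Bernstein set'' is equiconsistent with $\ZF$. The same is true with
$\OP$ or choice for pairs in place of $\KW$.\qed
\end{corollary}

Note that by (iii) every equivalence relation with countable classes
has a transversal in $W[D]$. Hence Vitali sets and the Banach--Tarski
paradox are compatible with $\PSP$ as well.

Models of $\OP$ without full choice have been studied since
Mostowski~\cite{mos}. The basic Cohen model is one of them, by Halpern
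and L\'evy~\cite{hl}, but it contains a Bernstein set~\cite{bswy}.
Pincus~\cite{pin} added $\DC$ to $\OP$; see Holy and
Schilhan~\cite{hs} for a modern treatment. Recently
Zapletal~\cite{zbpi} obtained a model of $\DC$ and the Boolean prime
ideal theorem, hence of $\OP$, with no Vitali set. These results do
not give $\PSP$.

In the other direction, Truss~\cite{tru} obtained the dichotomy in
(ii) without an inaccessible, and Sakai and Tanno~\cite{st} proved
(iv) in the Solovay model itself. The closest earlier result is that
of Di~Prisco and Todorcevic~\cite{dt}: $\PSP$ survives when a generic
ultrafilter on $\omega$ is added to the Solovay model. There a single
prescribed object is added. The ordering principle is a statement
about all sets of the extension, including those defined from the
generic filter. We know of no model in the literature in which $\PSP$
holds together with even choice for pairs.

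\section{Outline of the proof}\label{out}

Our forcing conditions are reals, called nodes. Each node codes an
analytic set of weaker nodes. Every set in the extension will be
definable from $D$, ordinals, and a \emph{canonically chosen} node in
$D$, and this gives (i). Perfect sets appear because a node can lie
above a perfect family of copies of another node.

We work in $W$ until Section~\ref{gen}. \emph{Reals} are the elements
of $\dn$, and finite tuples of reals are identified with reals in a
recursive way. We write $0$ for the constant zero real, and $\OD_z$
for ``ordinal definable from $z$ in $W$''. A forcing is \emph{small
over $z$} if it belongs to $\rL[z]$ and has cardinality less than
$\kappa$ there.

\begin{definition}
Let $x,y,z$ be reals. We write $x\ind_z y$ if every filter in
$\rL[z,x]$ which is $\rL[z]$-generic for a forcing small over $z$ is
also $\rL[z,y]$-generic. This is mutual genericity over $\rL[z]$. The
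subscript is omitted if $z=0$.

We say that $y$ \emph{dominates} $x$, and write $x\dmn y$, if
$w\ind y$ implies $w\ind x$ for every real $w$.
\end{definition}

Fix a standard universal lightface $\Sigma^1_1$ set
$U\sq\dn\times\dn$ whose sections $U_z$ depend only on the even digits
of $z$. Thus for any analytic $S$ and any real $y$ there is $z$ with
$U_z=S$ and $y\in\rL[z]$. For a real $d=(z,t)$ put
\[
[d]=U_z\cup\{d\},\qquad\text{and let $a\le d$ mean that $a\in[d]$.}
\]

\begin{definition}\label{node}
A real $z$ \emph{controls} a set $S$ of reals if
\begin{enumerate}
\item[(C1)] $[a]\sq S$ for all $a\in S$, and for any $a,b\in S$ there
is a unique element of $S$, denoted by $a\wedge b$, such that
$[a]\cap[b]=[a\wedge b]$;
\item[(C2)] $a\dmn z$ for all $a\in S$;
\item[(C3)] if $a,b\in S$, $a\not\le b$, and $u\ind z$, then there is
a real $v\ind(a,u)$ such that $b\dmn(a\wedge b,v)$.
\end{enumerate}
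\emph{Nodes} and their \emph{ranks} are defined by induction. Fix a
constructible real $o=(z_0,0)$ with $U_{z_0}=\varnothing$. It is the
only node of rank $0$. A real $(z,t)$, not yet declared to be a node,
is a node of rank $\rho>0$ if
\begin{itemize}
\item[--] $U_z$ is a non-empty set of nodes of ranks less than $\rho$,
controlled by $z$, and
\item[--] $t\ind z$ and $t\notin\rL$.
\end{itemize}
Let $\dP$ be the set of all nodes, ordered by $\le$. {\bfseries Larger
nodes are stronger conditions.}
\end{definition}

The relation $\le$ is transitive on $\dP$ by (C1), and $a<b$ implies
that $a$ has smaller rank than $b$. So $\dP$ is a well-founded partial
order, definable in $W$ without parameters.

\begin{example}
If $U_z=\{o\}$ and $t$ is Cohen over $\rL[z]$ then $(z,t)$ is a node
of rank $1$. By Lemma~\ref{perf} below, some node $d$ lies above a
perfect set of such nodes. An element $a$ of this set need not belong
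to $\rL[d]$; in fact the pair $(d,a)$ can code any given real. This is
why Definition~\ref{node} is phrased in terms of domination rather
than relative constructibility.
\end{example}

Condition (C3) is a weak form of independence of $a$ and $b$ over
$a\wedge b$. It is weak enough to be preserved under amalgamation
(Sections~\ref{two} and~\ref{many}), and it yields true independence
whenever $a\wedge b$ is constructible from each of $a,b$
(Section~\ref{uni}).

\section{Forcing facts used in the proof}

We begin with the factorization theorem for the L\'evy collapse,
see~\cite{sol} or \cite[Chapter 26]{jech}. If
$\kappa=\omega_1^{\rL}$ then $\Col(\omega,{<}\kappa)$ adds $\aleph_1$
Cohen reals and small forcings are countable. In that case the theorem
expresses the well-known fact that subextensions and quotients of a
Cohen extension are trivial or Cohen.

\begin{theorem}[Solovay]\label{fac}
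For any reals $z,x$, the model $\rL[z,x]$ is a generic extension of
$\rL[z]$ by a forcing small over $z$, and $\rL[g]$ is a
$\Col(\omega,{<}\kappa)$-generic extension of $\rL[z]$. Consequently:
\begin{enumerate}
\item[\rm(a)] every $\OD_z$ set of reals has the form
$\{x:\rL[z,x]\models\varphi(z,x,\gamma)\}$, where $\varphi$ is a
formula and $\gamma$ is an ordinal;
\item[\rm(b)] if $Q$ is small over $z$ and $y$ is a real, then each
condition in $Q$ belongs to an $\rL[z,y]$-generic filter which lies
in $W$.\qed
\end{enumerate}
\end{theorem}

When we say that a condition forces a name into an $\OD_z$ set, we
refer to a formula as in (a). We also use the absorption lemma: if $Q$
is small over $z$ then there is an infinite $\alpha<\kappa$ such that
$Q\times\alpha^{<\omega}$ is forcing-equivalent to $\alpha^{<\omega}$
in $\rL[z]$. An $\alpha^{<\omega}$-generic function is
equiconstructible with a real.

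The next lemma is standard, compare \cite{lz,zind}.

\begin{lemma}
The following hold for all reals.
\begin{enumerate}
\item[\rm(I1)] The relation $x\ind_z y$ is symmetric in $x,y$, depends
on $z$ only through $\rL[z]$, and persists if $x$ is replaced by a
real in $\rL[z,x]$. It implies that the common reals of $\rL[z,x]$ and
$\rL[z,y]$ belong to $\rL[z]$.
\item[\rm(I2)] $x\ind_z(y,w)$ iff both $x\ind_z y$ and
$x\ind_{(z,y)}w$.
\item[\rm(I3)] For any $y$, every non-empty $\OD_z$ set of reals has
an element $x\ind_z y$.
\item[\rm(I4)] If $x\ind_z y$ then there is $u\ind(z,y)$ with
$x\in\rL[z,u]$.
\item[\rm(I5)] If $R$ is $\OD_z$, $(x,y)\in R$, and $x\ind_z y$, then
there are $\OD_z$ sets $A\ni x$ and $B\ni y$ such that $(x',y')\in R$
whenever $x'\in A$, $y'\in B$, and $x'\ind_z y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that if $H$ is generic over $\rL[z,y]$ for a forcing in
$\rL[z]$, then every $\rL[z]$-generic filter in $\rL[z][H]$ is
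$\rL[z,y]$-generic. Hence $x\ind_z y$ holds iff $x\in\rL[z][H]$ for
\emph{some} $\rL[z,y]$-generic filter $H$ on a forcing small over $z$.
Now (I1) follows from the product lemma, and (I2) follows by
considering a filter $H$ with $\rL[z,x]=\rL[z][H]$. Theorem~\ref{fac}
gives (I3). For (I4), absorb such an $H$ into an
$\alpha^{<\omega}$-generic function over $\rL[z,y]$, and let $u$ be a
real equiconstructible with this function.

To prove (I5), write $x=\sigma[H]$ and $y=\tau[K]$, where
$\rL[z,x]=\rL[z][H]$ and $\rL[z,y]=\rL[z][K]$. Take a condition
$(p,q)\in H\times K$ which forces $(\sigma,\tau)$ into $R$, and such
that $p$ and $q$ force that $\sigma$ and $\tau$ generate the
respective extensions. Let $A$ and $B$ be the sets of values of
$\sigma$ and $\tau$ under all $\rL[z]$-generic filters containing $p$
and $q$ respectively. If two such values are mutually generic over
$\rL[z]$ then so are the filters, so the pair is in $R$.
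\end{proof}

Call reals $x_1,\dots,x_n$ \emph{independent} if
$x_i\ind(x_1,\dots,x_{i-1})$ for all $i>1$. By (I1) and (I2), this
does not depend on the order of the list, and it is preserved when
terms are grouped or omitted.

\begin{corollary}\label{dom}
The relation $\dmn$ is transitive, and $x\in\rL[y]$ implies
$x\dmn y$. If $x\dmn y$ and $u\ind y$ then $(x,u)\dmn(y,u)$.
\end{corollary}

\begin{proof}
Only the last claim needs an argument. Let $w\ind(y,u)$. Then
$(u,w)\ind y$, hence $(u,w)\ind x$. As $w\ind u$, the reals $x,u,w$
are independent.
\end{proof}

\section{Upper bounds for sets of nodes}

Conditions (C1)--(C3) involve only two elements of $S$ at a time, and
they persist if $z$ is replaced by a real which dominates it. This
proves the first part of the next lemma.

\begin{lemma}\label{top}
\begin{enumerate}
\item[\rm(a)] Let $S\sq\dP$. If any two elements of $S$ lie in a
subset of $S$ controlled by a real $z'\dmn z$, then $z$ controls $S$.
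\item[\rm(b)] Every node $d$ controls $[d]$.
\item[\rm(c)] If a non-empty analytic set $S\sq\dP$ is controlled by
some real, and $y$ is any real, then there is a node $d$ with
$S\sq[d]$ and $y\in\rL[d]$.
\item[\rm(d)] $\dP$ is $\sigma$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) This is clear for $o$. Any other node $d=(z,t)$ controls $U_z$,
since $z\dmn d$. Adding the greatest element $d$ preserves (C1) and
(C2). The only new case of (C3) is $a=d$. Then $a\wedge b=b$, and
$v=0$ works.

(c) Take $z$ such that $U_z=S$ and $\rL[z]$ contains both $y$ and a
real which controls $S$. Let $t$ be Cohen over $\rL[z]$ and put
$d=(z,t)$.

(d) If $d_0\le d_1\le\cdots$ then $\bigcup_n[d_n]$ is analytic. By (a)
and (b) it is controlled by any real coding the sequence. Apply (c).
\end{proof}

\section{Amalgamation, the case of two nodes}\label{two}

\begin{lemma}\label{amal}
Assume that $f,d_0,d_1$ are nodes, $f\le d_0$, $f\le d_1$, and
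$d_0\ind_f d_1$. Then $[d_0]\cap[d_1]=[f]$, and the real $(f,d_0,d_1)$
controls $[d_0]\cup[d_1]$. In particular, $d_0$ and $d_1$ have a
common upper bound.
\end{lemma}

\begin{proof}
Fix any $u\ind(f,d_0,d_1)$. By (I2) we have $d_i\ind_f(d_{1-i},u)$ for
$i=0,1$. So (I4) gives reals $u_0,u_1$ with
\begin{equation}\label{ui}
d_i\in\rL[f,u_i]\qquad\text{and}\qquad u_i\ind(f,d_{1-i},u).
\end{equation}
In particular $d_{1-i},u,u_i$ are independent. Let $a\in[d_0]$, and
put $a'=a\wedge f$. We make two claims.
\begin{enumerate}
\item[(A)] \emph{If $a\not\le f$, there is $w$ such that $a,u,w$ are
independent and $d_1\dmn(a',w)$.}
\item[(B)] \emph{In any case, there is $p$ such that $d_1,u,p$ are
independent and $a\dmn(a',p)$.}
\end{enumerate}

To prove (A), apply (C3) in $[d_0]$ to the pair $a,f$ and the real
$(u,u_1)$. We get $v\ind(a,u,u_1)$ with $f\dmn(a',v)$. Since
$a\dmn d_0$, the reals $a,u,u_1,v$ are independent. Since $a'\dmn a$,
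so are $a',u,u_1,v$. Now \eqref{ui} and Corollary~\ref{dom} give
\[
d_1\dmn(f,u_1)\dmn(a',v,u_1),
\]
and $w=(v,u_1)$ is as required.

To prove (B), suppose first that $f\le a$. Then $a'=f$ and
$a\dmn d_0\dmn(f,u_0)$, so $p=u_0$ works. Otherwise apply (C3) in
$[d_0]$ to the pair $f,a$ and the real $(u,u_1)$. We get
$p\ind(f,u,u_1)$ with $a\dmn(a',p)$, and $p\ind(d_1,u)$
by~\eqref{ui}.

\medskip
{\bfseries The intersection.} Suppose that $a\in[d_0]\cap[d_1]$ but
$a\not\le f$. Write $a=(z,t)$. Then $a'<a$, so $a\ne o$ and
$a'\dmn z$. Take $w$ as in (A). The reals $z,t,w$ are independent, and
\[
a\dmn d_1\dmn(a',w)\dmn(z,w).
\]
As $t\ind(z,w)$, it follows that $t\ind a$. But $t\in\rL[a]$, so
$t\in\rL$ by (I1). This contradicts the definition of a node.

Thus $[d_0]\cap[d_1]=[f]$. Hence any $a\in[d_0]$ and $b\in[d_1]$ have
the meet $a\wedge b=a'\wedge b$, the right-hand side being computed in
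$[d_1]$. This gives (C1) for $[d_0]\cup[d_1]$, and (C2) is clear.

\medskip
{\bfseries Condition (C3).} Pairs within one set $[d_i]$ are covered
by Lemma~\ref{top}(b). By symmetry it remains to consider $a\in[d_0]$
and $b\in[d_1]$ with $a\not\le b$.

\emph{Case 1:} $a'\le b$. Then $a\wedge b=a'\ne a$, so $a\not\le f$.
The real $w$ of (A) satisfies $w\ind(a,u)$ and
$b\dmn d_1\dmn(a\wedge b,w)$.

\emph{Case 2:} $a'\not\le b$. Take $p$ as in (B), and apply (C3) in
$[d_1]$ to the pair $a',b$ and the real $(u,p)$. We get
$v\ind(a',u,p)$ with $b\dmn(a\wedge b,v)$. Since $a'\dmn d_1$, the
reals $a',u,p,v$ are independent. So $(u,v)\ind(a',p)$, and therefore
$(u,v)\ind a$ by (B). Thus $v\ind(a,u)$, as required.

The last claim of the lemma follows from Lemma~\ref{top}(c).
\end{proof}

\section{Amalgamation, the case of a perfect family}\label{many}

\begin{lemma}\label{perf}
Let $f$ be a node, and let $A$ be a non-empty $\OD_f$ set of pairs
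$(d,x)$, where $d\ge f$ is a node and $x$ is a real. There are a
continuous map $r\mapsto(d_r,x_r)$ from $\dn$ to $A$ and a node $e$
such that $d_r\le e$ for all $r$, and
$(d_r,x_r)\ind_f(d_{r'},x_{r'})$ whenever $r\ne r'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{fac} and absorption, there are an infinite
$\alpha<\kappa$, a condition $q\in Q=\alpha^{<\omega}$, and a $Q$-name
$\tau\in\rL[f]$ such that $q$ forces $\tau$ into $A$. Let $T$ consist
of all inclusion-preserving maps $\pi:2^{\le n}\to Q$, $n<\omega$,
with $q\sq\pi(\varnothing)$, ordered by extension. This is a small
forcing in $\rL$. Let $k:2^{<\omega}\to Q$ be $T$-generic over
$\rL[f]$, and put $k(r)=\bigcup_n k(r{\restriction}n)$ for $r\in\dn$.
We claim that for every real $w$:
\begin{enumerate}
\item[$(*)$] if $k$ is $T$-generic over $\rL[f,w]$, then
$(k(r),k(r'))$ is $(Q\times Q)$-generic over $\rL[f,w]$ for all
distinct $r,r'\in\dn$.
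\end{enumerate}
Indeed, let $O\sq Q\times Q$ be open dense and let $m<\omega$. By
treating finitely many pairs in turn, any condition in $T$ extends to
a map $\pi$ of height $n\ge m$ with $(\pi(\sigma),\pi(\sigma'))\in O$
for all distinct $\sigma,\sigma'\in2^n$. This proves $(*)$.

Put $(d_r,x_r)=\tau[k(r)]$. By $(*)$ with $w=0$, these pairs belong to
$A$ and are pairwise mutually generic over $\rL[f]$. The map is
continuous, because each digit of $\tau[k(r)]$ is decided by some
$k(r{\restriction}n)$.

As $\alpha$ is countable in $\rL[k]$, there is a real $s$ with
$\rL[s]=\rL[k]$, and $s\ind f$. Suppose that $w\ind(f,s)$. Then
$s\ind(f,w)$, so $(*)$ applies and gives $w\ind_f(d_r,d_{r'})$ for
$r\ne r'$. Together with $w\ind f$, this yields
$w\ind(f,d_r,d_{r'})$. We have shown that
\[
(f,d_r,d_{r'})\dmn(f,s)\qquad\text{for all }r\ne r'.
\]
By Lemmas~\ref{amal} and~\ref{top}(a), the real $(f,s)$ controls
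$\bigcup_r[d_r]$. This set is analytic since $r\mapsto d_r$ is
continuous. Lemma~\ref{top}(c) now gives $e$.
\end{proof}

\section{The generic set of nodes}\label{gen}

Let $D\sq\dP$ be generic over $W$. Thus $D$ is $\le$-directed and
closed downwards. Since $W\models\DC$ and $\dP$ is $\sigma$-closed,
$W[D]$ satisfies $\ZF+\DC$ and has the same reals as $W$, see
e.g.~\cite{kar}. In particular $W$ is the $\rL(\mathbb R)$ of $W[D]$.
The notation $\OD_z$ continues to refer to $W$.

\begin{lemma}\label{hom}
Let $f\in D$, let $y$ be a real, and let $A$ be a non-empty $\OD_f$
set of pairs $(d,x)$, where $d\ge f$ is a node and $x$ is a real. Then
there is $(d,x)\in A$ with $d\in D$ and $(d,x)\ind_f y$.
\end{lemma}

\begin{proof}
Given a node $e\ge f$, use (I3) to find $(d,x)\in A$ with
$(d,x)\ind_f(e,y)$. By Lemma~\ref{amal}, $d$ and $e$ have a common
upper bound. The result follows by genericity.
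\end{proof}

{\bfseries We now argue in $W[D]$.} For a real $a$, let $\Phi_\xi(a)$,
$\xi\in\Ord$, be the canonical enumeration of all sets definable from
$D$, $a$, and ordinals. The operation $\Phi$ is definable from $D$. A
node $a\in D$ \emph{supports} a set $X$ if $X=\Phi_\xi(a)$ for
some~$\xi$.

Every set has a support. Indeed, it has a name in $W$, this name is
$\OD_y$ for some real $y$, and $y\in\rL[a]$ for some $a\in D$ by
Lemma~\ref{top}(b),(c).

\begin{proposition}\label{psp}
Suppose that $f\in D$ supports a set $R\sq\dn\times\dn$, and
$\dom R\not\sq\rL[f]$. Then there is a continuous map
$r\mapsto(x_r,y_r)$ from $\dn$ to $R$ such that $r\mapsto x_r$ is
injective. In particular, a set of reals supported by $f$ either is
contained in $\rL[f]$ or has a perfect subset.
\end{proposition}

\begin{proof}
Let $R=\Phi_\xi(f)$. Let $A$ be the set of all triples $(d,x,y)$ such
that $d\ge f$ is a node, $x\notin\rL[f]$, and $d$ forces
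$(x,y)\in\Phi_\xi(f)$. This set is $\OD_f$ and non-empty.
Lemma~\ref{perf} gives a continuous family $(d_r,x_r,y_r)$ in $A$ and
a node $e$ above all $d_r$. If $r\ne r'$ then $x_r\ind_f x_{r'}$, and
so $x_r\ne x_{r'}$ by (I1).

As no reals are added, $e$ forces that there is a map into
$\Phi_\xi(f)$ of the required kind. The nodes above $f$ which force
this statement therefore form a non-empty $\OD_f$ set. One of them
belongs to $D$ by Lemma~\ref{hom}.
\end{proof}

\section{Uniqueness of supports}\label{uni}

\begin{proposition}[in {$W[D]$}]\label{supp}
Let $X$ be a set, and let $\rho$ be the least rank of a support of
$X$. For each ordinal $\xi$, at most one node $a\in D$ of rank $\rho$
satisfies $\Phi_\xi(a)=X$.
\end{proposition}

\begin{proof}
Let $E$ be the set of all such nodes, and suppose that it has more
than one element. Choose distinct $a,b\in E$ for which $c=a\wedge b$
has the least possible rank. Since $a$ and $b$ have equal ranks, they
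are incomparable, and the rank of $c$ is less than $\rho$. We get a
contradiction by showing that $c$ supports $X$.

Say that a node \emph{links} nodes $a',b'$ if it lies above both and
forces $\Phi_\xi(a')=\Phi_\xi(b')$. This relation is ordinal definable
in $W$. Fix $d\in D$ which links $a,b$.

\medskip
{\bfseries Step 1: $c\in\rL[a]\cap\rL[b]$.}
Suppose that $c\notin\rL[a]$. Consider all triples $(d',b',c')$ such
that $b'$ is a node of rank $\rho$, $d'$ links $a,b'$, and
$c'=a\wedge b'$ has the same rank as $c$. They form an $\OD_a$ set
containing $(d,b,c)$. By Lemma~\ref{hom} there is such a triple with
\[
d'\in D\qquad\text{and}\qquad(d',b',c')\ind_a(d,b,c).
\]
Then $b'\in E$. Since $c\notin\rL[a]$, we have $c'\ne c$ by (I1), and
hence $b'\ne b$. By Lemma~\ref{amal}, $[d]\cap[d']=[a]$. So
$b\wedge b'\le a$, and therefore $b\wedge b'$ lies below both $c$ and
$c'$. These are distinct nodes of equal rank, so $b\wedge b'$ has
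smaller rank than $c$. This contradicts the choice of $a,b$. Thus
$c\in\rL[a]$, and $c\in\rL[b]$ by symmetry.

\medskip
{\bfseries Step 2: $a\ind_c b$.}
By (C3) in $[d]$, with $u=0$, there is $v\ind a$ such that
$b\dmn(c,v)$. Since $c\in\rL[a]$, (I2) gives $a\ind_c v$. By (I4)
there is $w\ind(c,v)$ with $a\in\rL[c,w]$. Then $w\ind b$ by
domination. Since $c\in\rL[b]$, we get $w\ind_c b$, and so
$a\ind_c b$.

\medskip
Now (I5) yields $\OD_c$ sets $A\ni a$ and $B\ni b$ such that any
$a'\in A$ and $b'\in B$ with $a'\ind_c b'$ are linked by some node. By
shrinking $A$ and $B$, we may assume that each of their elements is a
node above $c$ from which $c$ is constructible.

\medskip
{\bfseries Step 3: if $a_0,a_1\in A\cap D$ and $a_0\ind_c a_1$ then
$\Phi_\xi(a_0)=\Phi_\xi(a_1)$.}
It suffices to show, in $W$, that any node $e$ above $a_0$ and $a_1$
has an extension which links them. By Lemma~\ref{top} we may assume
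that $a_0,a_1\in\rL[e]$. Use (I3) three times to choose
\begin{itemize}
\item[--] $b'\in B$ with $b'\ind_c e$;
\item[--] a node $d_0$ linking $a_0,b'$, with $d_0\ind_{(a_0,b')}e$;
\item[--] a node $d_1$ linking $a_1,b'$, with
$d_1\ind_{(a_1,b')}(e,d_0)$.
\end{itemize}
We claim that
\begin{equation}\label{tri}
d_0\ind_{a_0}e,\qquad d_1\ind_{a_1}e,\qquad d_0\ind_{b'}d_1.
\end{equation}
All three relations follow from (I1) and (I2). As $c\in\rL[a_i]$ and
$a_i\in\rL[e]$, we have $e\ind_{a_i}b'$. Together with
$e\ind_{(a_i,b')}d_i$, this gives the first two. For the third,
$a_1\ind_c a_0$ and $b'\ind_c(a_0,a_1)$ imply $a_1\ind_c(a_0,b')$. So
$a_1\ind_{b'}a_0$, because $c\in\rL[b']$. Together with
$a_1\ind_{(a_0,b')}d_0$, this gives $d_0\ind_{b'}a_1$. Finally
$d_0\ind_{(a_1,b')}d_1$, and hence $d_0\ind_{b'}d_1$.

By \eqref{tri}, Lemma~\ref{amal} applies to any two of the nodes
$e,d_0,d_1$. By Lemma~\ref{top}(a), the real $(e,d_0,d_1,b')$ controls
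$[e]\cup[d_0]\cup[d_1]$. So the three nodes have a common upper bound,
and it forces $\Phi_\xi(a_0)=\Phi_\xi(b')=\Phi_\xi(a_1)$.

\medskip
{\bfseries Step 4: $c$ supports $X$.}
Let $a_0\in A\cap D$. As $c\in D$, Lemma~\ref{hom} gives
$a_1\in A\cap D$ with $a_1\ind_c(a,a_0)$. By Step~3,
$\Phi_\xi(a_0)=\Phi_\xi(a_1)=\Phi_\xi(a)=X$. Thus $X$ is the only
value of $\Phi_\xi$ on $A\cap D$. Since $A$ is $\OD_c$, this defines
$X$ from $D$, $c$, and ordinals.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mt}]
We argue in the model $W[D]$ of Section~\ref{gen}, which satisfies
$\ZF+\DC$.

(i) Given a set $X$, let $(\rho,\xi)$ be the lexicographically least
pair such that $X=\Phi_\xi(a)$ for some $a\in D$ of rank $\rho$. By
Proposition~\ref{supp} this node is unique; call it $s(X)$. The map
\[
\iota(X)=(s(X),\xi)
\]
is definable from $D$. It is injective since $X=\Phi_\xi(s(X))$. So
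every set admits an injection into some $\dn\times\gamma$, hence into
$\mathcal P(\omega+\gamma)$, and the latter is linearly ordered
lexicographically.

(ii) Every set of reals has a support $f$, and $\dn\cap\rL[f]$ is
well-orderable. So the first claim follows from
Proposition~\ref{psp}. If $\kappa$ is inaccessible in $\rL$ then
$\dn\cap\rL[f]$ is countable, and we get $\PSP$.

Suppose that $f$ supports a well-ordering of $\dn$. Then $f$ supports
$\{x\}$ for every real $x$, and so $\dn\sq\rL[f]$ by
Proposition~\ref{psp}. This is impossible, as there are Cohen reals
over $\rL[f]$.

(iii) Let $X$ be a non-empty well-orderable set. The set of reals
$C=\{s(x):x\in X\}$ is supported by $s(X)$. It is well-orderable while
$\dn$ is not, so it has no perfect subset. Hence $C\sq\rL[s(X)]$ by
Proposition~\ref{psp}. Choose the element $x\in X$ for which
$\iota(x)$ is least in the canonical well-ordering of $\rL[s(X)]$.
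This rule is uniform in $X$.

(iv) Let $f$ support an equivalence relation $\mathsf E$ on a set $Y$
of reals. Then $f$ supports
\[
R=\{(s(y/\mathsf E),y):y\in Y\},
\]
where $y/\mathsf E$ is the class of $y$. If $\dom R\sq\rL[f]$ then
$\iota$ maps $Y/\mathsf E$ injectively into $\rL[f]$, so the quotient
is well-orderable. Otherwise take a map $r\mapsto(x_r,y_r)$ as in
Proposition~\ref{psp}. The nodes $x_r=s(y_r/\mathsf E)$ are pairwise
distinct, so the reals $y_r$ are pairwise inequivalent. They form a
continuous injective image of $\dn$, hence a perfect set.
\end{proof}

\section{Final remarks}

\begin{problem}
Is $\ZF+\DC+\PSP$ consistent with the Boolean prime ideal theorem, or
at least with the statement that every partial order has a linear
extension? Our argument does not decide this. It depends on the fact
that (C1)--(C3) concern two nodes at a time, whereas a prime ideal
imposes constraints on arbitrary finite sets of nodes.
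\end{problem}

\begin{problem}
Does $W[D]$ contain a Hamel basis or a non-principal ultrafilter on
$\omega$? If not, can they be added while keeping both $\OP$ and
$\PSP$?
\end{problem}

\section{History of the methods}

Deriving $\OP$ from canonical supports is Mostowski's idea~\cite{mos}.
Pincus~\cite{pin} reconciled it with $\DC$ by means of a well-founded
hierarchy of supports, each of which enumerates countably many earlier
ones. The perfect set of mutually generic filters in Lemma~\ref{perf}
is a standard refinement of Solovay's proof of $\PSP$~\cite{sol}.
Preserving $\PSP$ by finding one condition stronger than a perfect
family of conditions goes back to~\cite{dt}.

The last claim of Lemma~\ref{amal} says that nodes are balanced
conditions in the sense of Larson and Zapletal~\cite{lz}, and our way
of computing with $\ind$ follows Zapletal~\cite{zind}. Step~3 of
Proposition~\ref{supp} is modelled on the use of three-way
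amalgamation to eliminate imaginaries in model theory. The new
ingredient is condition (C3), which allows a support to have a perfect
set of predecessors without loss of uniqueness.

\end{document}
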